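\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{{\bf Partitioning a Graph into Small Pieces \\ by Sweeping from the Heaviest Vertex}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\em $k$-Vertex Separator}, one deletes as few vertices of a graph as possible so that no connected component keeps more than $k$ vertices. Lee (2016) obtained a $(\frac{1}{1-2\epsilon}, O(\frac{\log k}{\epsilon}))$-bicriteria approximation by applying a randomized low-diameter decomposition to the solution of a linear program.

We give a simpler proof of this theorem. Our rounding takes the vertex of largest LP value, sorts the other vertices by one row of LP variables, cuts off the best short prefix, and repeats. It is deterministic, and it needs no preprocessing and no shortest-path metric. Its analysis is one exchange of two finite sums. The same inequality also gives an algorithm that uses no linear programming, and it covers the edge version of the problem.
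\end{abstract}

\section{Introduction}
This paper is about the following problem.
\begin{itemize}
\item[] {\bf $k$-Vertex Separator}
\item[] {\bf Input}: A positive integer $k$ and an $n$-vertex undirected graph $G=(V,E)$.
\item[] {\bf Output}: A set $S \subseteq V$ for which no component of $G-S$ has more than $k$ vertices.
\item[] {\bf Goal}: Make $|S|$ as small as possible.
\end{itemize}
In {\bf $k$-Edge Separator}, the set $S$ consists of edges instead. We write $\OPT$ for the optimum. A {\em $(b,c)$-bicriteria approximation} deletes at most $c\cdot\OPT$ elements and leaves components with at most $bk$ vertices. Three lines of earlier work are relevant.

\paragraph{Graph Partitioning.}
Even, Naor, Rao and Schieber~\cite{ENRS99} gave a bicriteria $O(\log n)$-approximation for the edge version. They round a {\em spreading metric}~\cite{ENRS00} by {\em region growing}~\cite{LR99,GVY96}. Krauthgamer, Naor and Schwartz~\cite{KNS09} improved the ratio to $O(\sqrt{\log n\log(n/k)})$ by semidefinite programming. Both ratios grow with $n$ when $k$ is fixed.

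\paragraph{Hypergraph Vertex Cover.}
A solution of the vertex version is a set that meets every connected subgraph on $k+1$ vertices, which leads to a $(k+1)$-approximation~\cite{BMN15}. Lee~\cite{Lee16} brought the dependence on $k$ down to logarithmic, in the bicriteria sense, by rounding a spreading metric with the random partition of C\u{a}linescu, Karloff and Rabani~\cite{CKR05}. Lee's proof is the simplest earlier one that we know.\footnote{We compare with the arXiv version of~\cite{Lee16}. Gupta et al.~\cite{GLLMW19} report that the journal version, which we have not consulted, derandomizes the algorithm. So the existence of a deterministic algorithm is not new.}

\paragraph{Fixed Parameter Tractability.}
The problem is fixed parameter tractable in $k$ and $\OPT$ together~\cite{DDvH14}. Lee's theorem gives a true $O(\log k)$-approximation with $k$ as the only parameter. Lee also extended it to a variant that counts only designated terminals, which is used for $k$-Path Transversal~\cite{Lee16} and for treewidth deletion~\cite{GLLMW19}. We do not treat that variant.

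\subsection{Our Results and Applications}
Our contribution is a new proof of Lee's main theorem~\cite[Theorem~1.1]{Lee16}, in the following explicit form.

\begin{thm}
\label{thm:main}
Let $0<\epsilon<1/2$. Then $k$-Vertex Separator has a deterministic polynomial time $\bigl(\frac{1}{1-2\epsilon}, \frac{2+\ln(2k)}{\epsilon}\bigr)$-bicriteria approximation algorithm.
\end{thm}

The second factor is $O(\frac{\log k}{\epsilon})$, where as usual $\log k$ is read as a positive constant for $k=1$. Section~\ref{sec:algorithm} contains the whole proof. The only outside fact it uses is that linear programs can be solved in polynomial time.

As in~\cite{Lee16}, one can take $\epsilon=1/4$ and then solve each remaining component, which has at most $2k$ vertices, by trying all subsets. This deletes at most $\OPT$ further vertices, because an optimal solution for $G$ restricts to a solution for each component.

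\begin{cor}[\cite{Lee16}]
$k$-Vertex Separator can be approximated within $O(\log k)$ in time $n^{O(1)}+2^{O(k)}n$.
\end{cor}

Our one lemma has two further applications, neither of which is needed for Theorem~\ref{thm:main}. In Section~\ref{sec:nolp} we give up a factor of two and dispense with the LP solver as well.

\begin{thm}
\label{thm:nolp}
With the second factor doubled, the guarantee of Theorem~\ref{thm:main} is achieved by an algorithm whose only subroutines are graph search, sorting and shortest paths.
\end{thm}

In Appendix~\ref{app:edge} we recover Lee's result for edges.

\begin{thm}[\cite{Lee16}]
\label{thm:edge}
$k$-Edge Separator can be approximated within $O(\log k)$ in polynomial time.
\end{thm}

\section{Techniques}
We describe the two steps of the algorithm, and which parts of them are borrowed.

\paragraph{1. Spreading Metrics.}
Our relaxation is Lee's, written in other variables. It has a weight $x_v$ for each vertex, and a number $z_{c,v}$ that measures how far $v$ is cut off from $c$. We round by looking at one row $z_{c,\cdot}$ at a time. The numbers $z_{c,v}$ therefore need not be symmetric or equal to shortest-path distances, and we use them as the solver returns them.

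\paragraph{2. Decomposition by Sweeps.}
Region growing~\cite{LR99,GVY96} cuts out a ball and charges its boundary to the weight inside it. The loss is the logarithm of the ratio between the final and the initial weight of the ball. To keep this ratio bounded, one adds artificial {\em seed} weight, typically a $1/n$ fraction of the LP value (see~\cite{Ana26} for a recent example). Lee~\cite[Section~2]{Lee16} points out that $\Omega(n)$ balls may be needed, so that the seeds make the loss depend on $n$.

Lee's proof takes another route. It deletes all vertices of large weight and passes to the metric of the remaining graph. It then draws a random radius and a random order of the centers. Finally it bounds the deletion probability of each vertex, by ranking the nearby centers and asking which of them reaches the vertex first.

We observe that these steps and the seeds all become unnecessary if each region is {\em started at the heaviest available vertex}. A region that starts at such a vertex $c$ and has at most $2k$ vertices has weight between $x_c$ and $2kx_c$, so the loss is logarithmic in $k$. Vertices of large weight need no separate treatment, since $\{c\}$ is itself a candidate region. What remains is the classical region growing calculation, which we write as a finite sum and prove in full.

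The closest idea we know is in the deterministic tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT04}, which chooses the center whose ball of a given radius has the largest volume. Here it is enough to compare single vertices.

\section{Algorithm for $k$-Vertex Separator}
\label{sec:algorithm}
Write $x(P)=\sum_{v\in P}x_v$, and put
\[
K:=\min\Bigl\{\Bigl\lfloor \frac{k}{1-2\epsilon}\Bigr\rfloor,\ 2k\Bigr\},\qquad
\delta:=1-\frac{k}{K+1},\qquad L:=2+\ln K.
\]
Then $k\le K\le 2k$ and $\delta>\min\{2\epsilon,\frac12\}>\epsilon$. So it suffices to delete at most $\frac{L}{\delta}\OPT$ vertices and leave components with at most $K$ vertices.

\subsection{Spreading Metrics}
Seen from a vertex $c$, a solution $S$ puts each vertex $v$ into exactly one of three classes. We use one variable for each class.
\begin{itemize}
\item $x_v$: the vertex $v$ is {\em deleted}.
\item $y_{c,v}$: it is {\em inside}, meaning that some component of $G-S$ contains both $c$ and $v$.
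\item $z_{c,v}$: it is {\em outside}, meaning neither deleted nor inside.
\end{itemize}
The LP minimizes $x(V)$ over $x,y,z\ge0$, subject to the following constraints for every $c\in V$.
\begin{align}
& x_v+y_{c,v}+z_{c,v}=1 && \text{for all } v\in V, \label{eq:classes}\\
& z_{c,c}=0,\qquad z_{c,w}\le z_{c,v}+x_v && \text{for all adjacent } v,w, \label{eq:edge}\\
& \textstyle\sum_{v\in V} y_{c,v}\le k. \label{eq:size}
\end{align}
The indicators of a solution $S$ are feasible: $c$ is not outside, a neighbor of an outside vertex is outside or deleted, and at most $k$ vertices are inside. Hence an optimal LP solution, which we now fix, has $x(V)\le\OPT$.

\subsection{Decomposition by Sweeps}
\label{subsec:sweep}
Start with $S=\emptyset$. While $G-S$ has a component $C$ with more than $K$ vertices, perform a {\em sweep}.
\begin{itemize}
\item Let $c$ be a vertex of $C$ with the largest $x_c$.
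\item List $C$ as $v_1=c,v_2,v_3,\dots$ in nondecreasing order of $z_{c,v}$. Let $P_i=\{v_1,\dots,v_i\}$, and let $\partial P_i$ be the set of vertices of $P_i$ that have a neighbor in $C\setminus P_i$.
\item Let $\rho=\min_{1\le i\le K}|\partial P_i|/x(P_i)$. Choose a prefix $P_i$ attaining this minimum, and add $\partial P_i$ to $S$.
\end{itemize}
The denominators are positive. Otherwise $x$ would vanish on the connected set $C$, then so would $z_{c,\cdot}$ by~\eqref{eq:edge}, and $y_{c,\cdot}=1$ on $C$ would violate~\eqref{eq:size}.

\begin{lem}
\label{lem:sweep}
In every sweep, $\rho\cdot(z_{c,v}+x_v)\le L$ for all $v\in P_{K+1}$.
\end{lem}
\begin{proof}
Abbreviate $x_j=x_{v_j}$, $z_j=z_{c,v_j}$ and $W_j=x(P_j)$. If $v_l$ is the last neighbor of $v_j$ in the list, then $v_j\in\partial P_i$ exactly when $j\le i<l$. For these $i$ we have $W_i\ge W_j$, and the gaps $z_{i+1}-z_i$ add up to at most $x_j$, because $z_l-z_j\le x_j$ by~\eqref{eq:edge}. Since $z_1=0$,
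\begin{equation}
\label{eq:main}
\rho\, z_{K+1}
\ \le\ \sum_{i=1}^{K}(z_{i+1}-z_i)\frac{|\partial P_i|}{W_i}
\ =\ \sum_{j=1}^{K}\ \sum_{\substack{i\le K\\ v_j\in\partial P_i}}\frac{z_{i+1}-z_i}{W_i}
\ \le\ \sum_{j=1}^{K}\frac{x_j}{W_j}
\ \le\ 1+\ln\frac{W_K}{W_1}.
\end{equation}
The last step uses $\frac{x_j}{W_j}=1-\frac{W_{j-1}}{W_j}\le\ln\frac{W_j}{W_{j-1}}$ for $j\ge2$.

Because $v_1$ is heaviest, $W_K\le KW_1$ and $\rho x_j\le\rho x_1\le|\partial P_1|\le1$. Thus for every $j\le K+1$ we get $\rho(z_j+x_j)\le\rho z_{K+1}+1\le 2+\ln K$.
\end{proof}

By~\eqref{eq:size}, some $v\in P_{K+1}$ has $y_{c,v}\le\frac{k}{K+1}$, which by~\eqref{eq:classes} means $z_{c,v}+x_v\ge\delta$. So the lemma gives $\rho\le L/\delta$, and a sweep that chooses the prefix $P$ deletes at most $\frac{L}{\delta}x(P)$ vertices.

After that sweep, each vertex of $P$ is deleted or lies in a component contained in $P$. As $|P|\le K$, it takes no part in later sweeps. The chosen prefixes are therefore disjoint, there are at most $n$ sweeps, and
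\[
|S|\ \le\ \frac{L}{\delta}\,x(V)\ \le\ \frac{L}{\delta}\,\OPT.
\]
This proves Theorem~\ref{thm:main}.

\section{Removing the Linear Program}
\label{sec:nolp}
The proof of Lemma~\ref{lem:sweep} used only nonnegativity, $x_c>0$ and~\eqref{eq:edge}. Given {\em any} positive weights $x$, and vertices $c,v$ in the same component of $G$, let $z_{c,v}$ be the least weight of a $c$--$v$ path in $G$, not counting $v$ itself. These numbers satisfy~\eqref{eq:edge}, so the sweeps can be run and the lemma holds. We search for good weights by standard multiplicative updates~\cite{Lit88,PST95}. Methods of this kind were already used to compute spreading metrics in~\cite{ENRS99}.

If no component of $G$ has more than $K$ vertices, return $\emptyset$. Otherwise $\OPT\ge1$ and $\delta\ge\frac1{k+1}\ge\frac1n$. Start with $x\equiv1$, repeat the following round $T=6n^3$ times, and return the smallest set found.
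\begin{itemize}
\item Run the decomposition of Section~\ref{subsec:sweep} on $G$ with the current weights, obtaining a set $S$.
\item Take the sweep with the largest $\rho$. Join its center $c$ to each vertex of its prefix $P_{K+1}$ by a least-weight path in $G$.
\item Multiply each $x_v$ by $1+p_v$, where $p_v$ is the fraction of these $K+1$ paths that contain $v$.
\end{itemize}
Every set found leaves components with at most $K$ vertices. After $t$ rounds the weights are at most $2^t$ and have common denominator $(K+1)^t$, so the running time is polynomial.

Let $S^*$ be an optimal solution, and suppose that $|S|>\frac{2L}{\delta}\OPT$ in every round. We follow two quantities through a round.
\begin{itemize}
\item The chosen prefixes are disjoint, so the largest $\rho$ is at least $|S|/x(V)$. By Lemma~\ref{lem:sweep}, each of the $K+1$ paths has weight at most $L/\rho\le\frac{\delta}{2\OPT}x(V)$, counting both ends. The update adds the average weight of these paths to $x(V)$, so $x(V)$ grows by a factor of at most $e^{\delta/(2\OPT)}$.
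\item The paths that avoid $S^*$ end at distinct vertices of one component of $G-S^*$, so there are at most $k$ of them. Hence $\sum_{v\in S^*}p_v\ge\delta$. Since $1+p\ge2^p$ on $[0,1]$, the product $\prod_{v\in S^*}x_v$ grows by a factor of at least $2^\delta$.
\end{itemize}
After the last round,
\[
2^{\delta T}\ \le\ \prod_{v\in S^*}x_v\ \le\ x(V)^{\OPT}\ \le\ n^{\OPT}e^{\delta T/2}.
\]
As $\ln2-\frac12>\frac16$, this gives $\delta T<6\,\OPT\ln n<6n^2$, contradicting $\delta T\ge6n^2$. So some round finds a set of size at most $\frac{2L}{\delta}\OPT$, which proves Theorem~\ref{thm:nolp}.

\appendix

\section{Algorithm for $k$-Edge Separator}
\label{app:edge}
We prove Theorem~\ref{thm:edge}. In this appendix $K=\lfloor 3k/2\rfloor$.

\subsection{Spreading Metrics}
Minimize $\sum_{e\in E}x_e$ over $x_e\ge0$ and $z_{c,v}\in[0,1]$, subject to the following for every $c\in V$:
\[
z_{c,c}=0,\qquad z_{c,w}\le z_{c,v}+x_{vw}\ \text{ for all adjacent } v,w,\qquad \sum_{v\in V}(1-z_{c,v})\le k.
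\]
A solution gives a feasible point in which $x$ indicates the deleted edges and $z$ the separated pairs. Take an optimal point, and give each vertex the weight $x_v=\sum_{e\ni v}x_e$. Then $x(V)\le2\,\OPT$.

\subsection{Decomposition by Sweeps}
Run the sweeps of Section~\ref{subsec:sweep}, where $\partial P_i$ now denotes the set of edges of $C$ with exactly one end in $P_i$. Again $x_c>0$, since otherwise $z_{c,\cdot}$ would vanish on more than $k$ vertices.

An edge $e=v_jv_l$ with $j<l$ lies in $\partial P_i$ exactly when $j\le i<l$, so it contributes at most $x_e/W_j$ to the first sum in~\eqref{eq:main}. Grouping the edges by their earlier end gives
\[
\rho\,z_{K+1}\ \le\ \sum_{j=1}^K\frac{x_j}{W_j}\ \le\ 1+\ln K.
\]
The size constraint gives $(K+1)(1-z_{K+1})\le k$, so $z_{K+1}>\frac13$. The chosen prefixes are disjoint as before, so the sweeps delete at most $6(1+\ln K)\,\OPT$ edges.

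\subsection{Cleanup}
This step follows~\cite{Lee16}. We use R\"acke's theorem~\cite{Racke08}: in polynomial time, a graph on $2k$ vertices can be split into two sets of $k$ vertices so that the number of crossing edges is within a factor $O(\log k)$ of the minimum. To each remaining component with $m>k$ vertices, add $2k-m$ isolated vertices, apply this algorithm, and delete the crossing edges. The result is feasible.

To bound the cost, restrict an optimal solution for $G$ to the component. This partitions it into parts of size at most $k$. While there are three or more parts, merge the two smallest, whose union has size at most $2m/3\le k$. We end with two parts of size at most $k$, which the isolated vertices complete to a bisection. This bisection cuts only edges of the optimal solution. Summing over the components, the cleanup deletes $O(\log k)\cdot\OPT$ edges, and Theorem~\ref{thm:edge} follows.

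\end{document}
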